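\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\TT{\mathbb{T}}
\def\one{\mathbf{1}}
\def\bq{\mathbf{q}}
\def\bw{\mathbf{w}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The Fourier Dimension of Every Set of Well-Approximable Matrices]{The Fourier Dimension of Every Set of Well-Approximable Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Fourier dimension of the set of $\Psi$-well-approximable $m\times n$ matrices for every approximation function $\Psi$ and every inhomogeneous shift. Either the set has full Lebesgue measure, or its Fourier dimension is twice the exponent of convergence of $\Psi(\bq)/|\bq|$. This removes the hypothesis $\sum\Psi(\bq)^m<\infty$ from a theorem of Cai and Hambrook.
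\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

For a Borel set $E\subseteq\RR^d$, the Fourier dimension $\dim_F E$ is the supremum of those $\beta\in[0,d]$ for which some Borel probability measure $\mu$ satisfies
$$
\mu(E)=1\qquad\text{and}\qquad|\widehat\mu(\xi)|\ll|\xi|^{-\beta/2}.
$$
(The empty set has dimension $0$.) If we require the closed support of $\mu$ to lie in $E$, we get the compact Fourier dimension $\dim_{FC}E\le\dim_FE$. Both conventions are in use, and they are compared in \cite{EPS}. Neither quantity exceeds the Hausdorff dimension. Kaufman \cite{Kaufman} showed that all three agree for the $\tau$-well-approximable numbers.

\subsection{Definition of Well-Approximable Matrices}

Write $|\cdot|$ for the max norm, $\|\cdot\|$ for the corresponding distance to the integer lattice, and $\lambda$ for Lebesgue measure on a Euclidean space or a torus. We regard points of $\RR^{mn}$ as $m\times n$ matrices. Given $Q\subseteq\ZZ^n$, $\Psi:\ZZ^n\to[0,\infty)$ and $\theta\in\RR^m$, put
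$$
E=E(m,n,Q,\Psi,\theta)=\{x\in\RR^{mn}:\|x\bq-\theta\|<\Psi(\bq)\text{ for infinitely many }\bq\in Q\}.
$$
As in \cite{CH}, let $\Psi_*(\bq)=\Psi(\bq)/|\bq|$ and
$$
s(Q,\Psi)=\inf\Big\{s>0:\sum_{\bq\in Q\setminus\{0\}}\Psi_*(\bq)^s<\infty\Big\}.
$$

\subsection{Previous Results}

Building on Hambrook \cite{Hambrook} and Hambrook and Yu \cite{HY}, Cai and Hambrook \cite[Proposition 1.4.4]{CH} proved that, for all $m,n,Q,\Psi,\theta$,
\begin{equation}\label{CHlower}
\dim_{FC}E\ge\min\{2s(Q,\Psi),mn\}.
\end{equation}
Their main theorem gives equality when $\sum_{\bq\in Q}\Psi(\bq)^m<\infty$. They asked whether the dimension is $mn$ whenever this series diverges.

For $m\ge2$, the theorem of Allen, Hauke-Treuer and Ram\'irez \cite{AHR} completed the proof that divergence implies full measure, and hence $\dim_FE=mn$. For $m=1$, the set $E$ can be null although the series diverges. This happens for $\theta=0$ by Duffin and Schaeffer \cite{DS}, and for every $\theta$ by Ram\'irez \cite{Ramirez}.

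The closest results to ours concern $m=n=1$; we follow the account in \cite[Section 1]{TZ}. Tan and Zhou answered the question of Cai and Hambrook negatively. Chen and Xiong proved that $\dim_FE=\min\{2s(Q,\Psi),1\}$ if $\theta$ is rational and
\begin{equation}\label{Catlin}
\sum_{q=1}^\infty\varphi(q)\sup_{k\in Q,\ q\mid k}\frac{\Psi(k)}k<\infty,
\end{equation}
where $Q\subseteq\NN$ and $\varphi$ is Euler's function. By the work of Koukoulopoulos and Maynard \cite{KM}, this settles the case $\theta=0$. Chen and Xiong conjectured that the formula extends to irrational $\theta$. Tan and Zhou \cite{TZ} proved a version for subsets of $E$ defined by coprimality conditions, again assuming that the natural sum of measures converges. Weighted, multiplicative and exact approximation are treated in \cite{He,HLW}.

In the other direction, the preprint \cite{OpenAI} shows that $E$ has full measure if $m=n=1$ and $\sum_{q\in Q}\varphi(q)\Psi(q)/q=\infty$. This condition is not necessary, and we do not use that result.

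\subsection{Main Theorem}\label{sec-main}

\begin{theorem}\label{main}
For all $m,n,Q,\Psi,\theta$, one of the following holds.
\begin{enumerate}
\item[(a)] $E$ is Lebesgue null, and $\displaystyle\dim_FE=\dim_{FC}E=2s(Q,\Psi)\le\frac{2mn}{m+n}$.
\item[(b)] $E$ has full Lebesgue measure, and $\dim_FE=mn$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus the formula of Cai and Hambrook holds, in both conventions, whenever $E$ does not have full measure. The new cases are those with $m=1$ and $\sum\Psi(\bq)=\infty$ not covered by Chen and Xiong. They include every $n$ and every irrational $\theta$. The proof treats all $m$ at once. In case (b) we make no assertion about $\dim_{FC}E$.
\end{remark}

The proof replaces $\sum\Psi(\bq)^m$ by a series in which certain overlaps have been removed. We now define it.

A \emph{block of level $T$} is a finite set $S\subseteq\NN$ together with numbers $0<\psi_q\le1/2$, $q\in S$, such that $\delta_q:=\psi_q/q\ge e^{-T}$. For $q\in S$ and $L\ge1$ put
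\begin{gather*}
A_q=\{y\in\TT^m:\|qy-\theta\|<\psi_q\},\qquad\lambda_q=\lambda(A_q)=(2\psi_q)^m,\\
A_q^L=A_q\setminus\bigcup\{A_r:r\in S,\ r<q,\ q/\gcd(q,r)\le L\},\\
U(S)=\bigcup_{q\in S}A_q=\bigcup_{q\in S}A_q^L,\qquad M(S)=\sum_{q\in S}\lambda_q,\qquad M_L(S)=\sum_{q\in S}\lambda(A_q^L).
\end{gather*}
Define
$$
\rho(S)=M_L(S)+\frac{M(S)}L\qquad\text{with }L=\exp(T^{1/6}).
$$

If $\Psi(\bq)>1/2$ for infinitely many $\bq\in Q$, then $E=\RR^{mn}$ and we are in case (b). Otherwise we delete from $Q$ the zeros of $\Psi$ and finitely many other points. This changes neither $E$ nor $s(Q,\Psi)$. So we assume that every $\bq\in Q$ has $0<\Psi(\bq)\le1/2$ and that $|\bq|$ is large in terms of $m$.

For a primitive vector $\bw\in\ZZ^n$ and a power of two $T$, let
$$
S(\bw,T)=\{q\in\NN:q\bw\in Q,\ e^{-T}\le\Psi_*(q\bw)<e^{-T/2}\},\qquad\psi_q=\Psi(q\bw).
$$
This is a block of level $T$, and it is empty unless $T$ is large. Each element of $Q$ belongs to exactly one pair $(\bw,T)$. Blocks are finite, so $x\in E$ if and only if $x\bw\in U(S(\bw,T))$ for infinitely many $(\bw,T)$. Our series is
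$$
\Sigma=\sum_{\bw,T}\rho(S(\bw,T)).
$$

\begin{prop}\label{convergence}
Suppose $\Sigma<\infty$. Then $\lambda(E)=0$ and $s(Q,\Psi)\le mn/(m+n)$. Moreover, $\mu(E)=0$ for every Borel probability measure $\mu$ such that $|\widehat\mu(\xi)|\ll|\xi|^{-s}$ for some $s>s(Q,\Psi)$.
\end{prop}

\begin{prop}\label{divergence}
If $\Sigma=\infty$, then $E$ has full Lebesgue measure.
\end{prop}

Theorem \ref{main} follows. If $\Sigma<\infty$, then Proposition \ref{convergence} and \eqref{CHlower} give (a). If $\Sigma=\infty$, then any smooth compactly supported probability density gives $E$ measure $1$, which proves (b).

The proof of Proposition \ref{convergence} ends with the Borel--Cantelli argument of \cite{HY,CH}. The new step is to majorize the sieved set $A_q^L$ by a trigonometric polynomial with few frequencies. For this we use a theorem of Bazzi on Boolean formulas.

Proposition \ref{divergence} says that the overlaps we have not removed are harmless. Its main tool is the Variance Lemma (Lemma \ref{variance}), which bounds the measure of a union from below without estimating pairwise intersections. The other tools adapt known ideas, which we credit where they appear.

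Implied constants may depend on $m$ and $n$, and in Subsection \ref{sec-BC} also on $\mu$, $s$ and $\epsilon$. They never depend on the block. The letter $p$ denotes a prime.

\section{The Divergence Case}

The following example shows that, for irrational $\theta$, condition \eqref{Catlin} does not decide between the two cases of Theorem \ref{main}. So, for $\dim_F$, the hypothesis in the conjecture of Chen and Xiong has to be read as $\lambda(E)=0$, and in that form the conjecture is part of Theorem \ref{main}. The construction is of the kind used in \cite{DS,Ramirez,HR}.

\begin{example}
Let $m=n=1$, let $\theta$ be irrational, and put $\epsilon_j=2^{-j}$. Choose finite sets of primes $\mathcal P_j$, and let $N_j$ be a multiple of $\prod_{p\in\mathcal P_j}p$. Take $Q=\{N_j/p:j\ge1,\ p\in\mathcal P_j\}$ and $\Psi(N_j/p)=\epsilon_j/p$. If $N_j$ grows fast enough, these denominators are distinct and $s(Q,\Psi)=0$. The series in \eqref{Catlin} is at most $\sum_j\sum_{q\mid N_j}\varphi(q)\epsilon_j/N_j=1$. By Vinogradov's theorem that $(p\theta)$ is equidistributed modulo $1$, the sum of $1/p$ over the primes with $p\theta$ in any given arc diverges.

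First choose $\mathcal P_j$ among the primes with $\|p\theta\|<\epsilon_j$, so that $\sum_{p\in\mathcal P_j}1/p\ge1/\epsilon_j$. Then $\sum\Psi(q)=\infty$. But each $x\in E$ has $\|N_jx\|<2\epsilon_j$ infinitely often. So $E$ is null and $\dim_FE=0$.

Now let $\mathcal P_j$ consist of all primes up to a large bound. Write $x=(b+z)/N_j$ with $b\in\ZZ$ and $0\le z<1$. If $\|p\theta-z\|<\epsilon_j$, then $\|N_jx/p-\theta\|<\epsilon_j/p$ for all $b$ in one residue class modulo $p$. So the set of $x\in[0,1)$ for which this inequality fails for every $p\in\mathcal P_j$ has measure at most
$$
\int_0^1\prod_{p\in\mathcal P_j,\ \|p\theta-z\|<\epsilon_j}\Big(1-\frac1p\Big)\,dz.
$$
We can make this less than $2^{-j}$. Then $E$ has full measure and $\dim_FE=1$.
\end{example}

In Sections \ref{sec-conv} and \ref{sec-div}, the fact that all denominators share one shift enters only through Lemma \ref{incidence}. This suggests a question.

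\begin{problem}
Does Theorem \ref{main} remain true if $\theta$ is allowed to depend on $\bq$?
\end{problem}

\section{Proof of Proposition \ref{convergence}}\label{sec-conv}

Given elements $q,r$ of a block, we always write
$$
u=\frac q{\gcd(q,r)},\qquad v=\frac r{\gcd(q,r)},\qquad\Delta=v\psi_q+u\psi_r=\lcm(q,r)(\delta_q+\delta_r).
$$

\subsection{Sieve Lemma}

A CNF formula is a conjunction of clauses, each of which is a disjunction of Boolean variables and their negations. The next result is due to Bazzi \cite{Bazzi}; Razborov \cite{Razborov} gave a short proof. We state it in its polynomial form, which is the linear programming dual of the form involving limited independence.

\begin{theorem}[Bazzi]\label{bazzi}
Let $F:\{0,1\}^k\to\{0,1\}$ be given by a CNF formula with at most $N$ clauses, where $N\ge1$, and let $0<\epsilon<1/2$. There is a real polynomial $P$ of degree $O(\log^2(N/\epsilon))$ such that $P\ge F$ on $\{0,1\}^k$ and the mean of $P-F$ is at most $\epsilon$. The implied constant is absolute.
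\end{theorem}

\begin{lemma}\label{sieve}
Let $q\in\NN$ and let $L$ be large. Let $\Omega\subseteq\ZZ^m$ be the complement of a union of residue classes $a+u\ZZ^m$ with $u\mid q$ and $u\le L$. There is a function $f\ge\one_\Omega$ on $\ZZ^m$ such that $f-\one_\Omega$ has mean at most $L^{-2}$, and $f$ is a finite sum of $d\ZZ^m$-periodic functions with $d\mid q$ and $d\le\exp(O(\log^5L))$.
\end{lemma}

\begin{proof}
For $p\mid q$ with $p\le L$, let $d_p$ be the largest power of $p$ that divides $q$ and is at most $L$. Put $X_p=(\ZZ/d_p\ZZ)^m$. By the Chinese remainder theorem, we may regard $\one_\Omega$ as a function on $X=\prod_pX_p$.

Let $b=\lceil(m+2)\log_2L\rceil$. Since $\#X_p\le L^m$, there is a map $\pi_p:\{0,1\}^b\to X_p$ whose fibres all have at least $(1-L^{-2})2^b/\#X_p$ points. Let $\pi=\prod_p\pi_p$. Since $(1-L^{-2})^L\ge1/2$, the image of the uniform measure under $\pi$ is at least half the uniform measure on $X$.

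There are at most $L^{m+1}$ excluded classes. The preimage of each depends on at most $b\log_2L$ bits. So $\one_\Omega\circ\pi$ is given by a CNF formula with $\exp(O(\log^2L))$ clauses. Theorem \ref{bazzi}, with $\epsilon=L^{-2}/2$, gives a majorant $P$ of degree $O(\log^4L)$.

Let $f(a)$ be the average of $P$ over $\pi^{-1}(a)$. Then $f\ge\one_\Omega$, and the mean of $f-\one_\Omega$ on $X$ is at most $2\epsilon$. The fibres of $\pi$ are product sets, so the average of a monomial of $P$ depends on only $O(\log^4L)$ of the factors $X_p$. It is periodic modulo the product of the corresponding $d_p$.
\end{proof}

\subsection{Majorant Lemma}

\begin{lemma}\label{majorant}
There is a constant $C=C(m)$ with the following property. Let $q$ belong to a block, let $L$ be large, and put $W=W(L)=\exp(C\log^5L)$. There is a trigonometric polynomial $g_q\ge\one_{A_q^L}$ on $\TT^m$ such that
\begin{enumerate}
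\item[(a)] $\int g_q\le\lambda(A_q^L)+\lambda_q/L$;
\item[(b)] if $\widehat{g_q}(\xi)\ne0$, then $|\xi|\le W/\delta_q$ and $\xi\in(q/d)\ZZ^m$ for some $d\mid q$ with $d\le W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each point of $A_q$ can be written uniquely as $y=(a+z)/q$ with $a\in\ZZ^m/q\ZZ^m$ and $z\in\theta+(-\psi_q,\psi_q)^m$. There are at most $L^2$ integers $r<q$ with $u\le L$. For these, $y\in A_r$ means
$$
\Big\|\frac{v(a_i+z_i)}u-\theta_i\Big\|<\psi_r\qquad(1\le i\le m).
$$
This depends on $a$ only modulo $u$. As $z_i$ varies, the $i$-th condition can change only when $vz_i\in u(\theta_i\pm\psi_r)+\ZZ$. This happens for at most $2v\le2L$ values of $z_i$.

So we can cut the range of each $z_i$ into at most $5L^3$ intervals, some of them points, with the following property. For $z$ in any one of the resulting boxes $I$, we have $y\in A_q^L$ if and only if $a\in\Omega_I$, where $\Omega_I$ is as in Lemma \ref{sieve}. Let $f_I$ be the function given by that lemma.

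For a bounded interval $J$ and $\Xi>0$, Selberg's majorant \cite{Vaaler} is a continuous function $\chi\ge\one_J$ with $\int\chi=\lambda(J)+1/\Xi$, with $\chi(t)=O(t^{-2})$ at infinity, and with $\widehat\chi$ supported in $[-\Xi,\Xi]$. Take $\Xi=L^6/\psi_q$, and let $\chi_I$ be the product of the majorants of the sides of $I$. Then
$$
\sum_I\int\chi_I\le(2\psi_q+5L^3/\Xi)^m\le(1+L^{-2})\lambda_q.
$$
Define
$$
g_q(y)=\sum_I\sum_{a\in\ZZ^m}f_I(a)\chi_I(qy-a).
$$
This function is continuous, $\ZZ^m$-periodic, and at least $\one_{A_q^L}$ everywhere. Its Fourier coefficients are
$$
\widehat{g_q}(\xi)=\sum_I\widehat{\chi_I}(\xi/q)\;q^{-m}\sum_{a\bmod q}f_I(a)e^{-2\pi ia\cdot\xi/q}.
$$
The first factor vanishes if $|\xi|>L^6/\delta_q$. A $d\ZZ^m$-periodic summand of $f_I$ contributes to the second factor only if $\xi\in(q/d)\ZZ^m$. This proves (b), and shows that $g_q$ is a trigonometric polynomial. Finally, $\lambda(A_q^L)$ is the sum over $I$ of $\lambda(I)$ times the density of $\Omega_I$. Taking $\xi=0$ gives $\int g_q\le\lambda(A_q^L)+3L^{-2}\lambda_q$, which proves (a).
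\end{proof}

\subsection{Borel--Cantelli Argument}\label{sec-BC}

Assume $\Sigma<\infty$. The map $x\mapsto x\bw$ from $\TT^{mn}$ to $\TT^m$ preserves Lebesgue measure, and $\lambda(U(S))\le\rho(S)$. So $\lambda(E)=0$ by the Borel--Cantelli lemma.

Let $\bq=q\bw$ with $q\in S(\bw,T)$, and let $L=\exp(T^{1/6})$. Since $\Psi_*(\bq)<e^{-T/2}$, for every $\epsilon>0$ we have
\begin{equation}\label{subpower}
L\le W(L)=\exp(CT^{5/6})\ll\Psi_*(\bq)^{-\epsilon}.
\end{equation}
The terms $M(S)/L$ in $\Sigma$ therefore give $\sum_{\bq\in Q}\Psi(\bq)^m\Psi_*(\bq)^\epsilon<\infty$. If $mn/(m+n)<t<m$, then $tm/(m-t)>n$, and H\"older's inequality gives
$$
\sum_{\bq\in Q}\Psi_*(\bq)^{t+\epsilon t/m}\le\Big(\sum_{\bq\in Q}\Psi(\bq)^m\Psi_*(\bq)^\epsilon\Big)^{t/m}\Big(\sum_{\bq\ne0}|\bq|^{-tm/(m-t)}\Big)^{1-t/m}<\infty.
$$
Hence $s(Q,\Psi)\le mn/(m+n)<m$.

Now let $|\widehat\mu(\xi)|\ll|\xi|^{-s}$ with $s>s(Q,\Psi)$. We may assume $s<m$. Since $g_q\ge0$, we have $|\widehat{g_q}|\le\int g_q\le2\lambda_q$. By Lemma \ref{majorant}(b), the non-zero frequencies of $x\mapsto g_q(x\bw)$ have the form $d^{-1}k\bq^\top$, where $d\le W$, $k\in\ZZ^m$ and $0<|k|\le W^2/\psi_q$. Thus
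$$
\Big|\int g_q(x\bw)\,d\mu(x)-\int g_q\Big|\ll\lambda_q\sum_{d\le W}\ \sum_{0<|k|\le W^2/\psi_q}\Big(\frac d{|k||\bq|}\Big)^s\ll W^{2m+1}\Psi_*(\bq)^s.
$$
By Lemma \ref{majorant}(a) and \eqref{subpower}, for small $\epsilon>0$,
$$
\sum_{\bw,T}\mu\{x:x\bw\in U(S(\bw,T))\}\ll\Sigma+\sum_{\bq\in Q}\Psi_*(\bq)^{s-\epsilon}<\infty.
$$
So $\mu(E)=0$. This proves Proposition \ref{convergence}.

\section{Proof of Proposition \ref{divergence}}\label{sec-div}

\subsection{Preliminaries}

Most of this section is devoted to the following estimate for one block.

\begin{lemma}\label{union}
If $T$ is large in terms of $m$, every block $S$ of level $T$ satisfies
$$
\lambda(U(S))\gg\min\{1,\rho(S)\}.
$$
\end{lemma}

Throughout, $T$ is large, $\eta=1/200$, and
$$
L=\exp(T^{1/6}),\qquad Y=\exp(T^{1/15}),\qquad R=\exp(T^{6\eta}),\qquad K=\exp(T^\eta).
$$
We drop the argument $S$ from $U$, $M$ and $M_L$ when it is clear. Passing to a subset of $S$ can only enlarge the sets $A_q^L$ that remain, so $\rho$ is subadditive. It therefore suffices to prove Lemma \ref{union} for \emph{wide} blocks, in which every $\psi_q\ge1/Y$, and for \emph{narrow} blocks, in which every $\psi_q<1/Y$.

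We will use two elementary inequalities:
\begin{equation}\label{overlap}
\lambda(A_q\cap A_r)\ll\lambda_q\lambda_r(1+\Delta^{-m}),\qquad uv\lambda_q\lambda_r\le\Delta^{2m}.
\end{equation}
The second follows from $\Delta^2\ge4uv\psi_q\psi_r$. For the first, work in one coordinate. The differences $b/q-b'/r$, with $0\le b<q$ and $b'\in\ZZ$, take each value in $\lcm(q,r)^{-1}\ZZ$ exactly $\gcd(q,r)$ times. So the overlap in that coordinate is at most $2\min\{\delta_q,\delta_r\}\gcd(q,r)(2\Delta+1)\ll\psi_q\psi_r(1+\Delta^{-1})$.

Let $\omega(k)$ be the number of distinct prime factors of $k$, let $\Lambda$ be the von Mangoldt function, and let $J_\sigma(k)=k^\sigma\prod_{p\mid k}(1-p^{-\sigma})$ for $\sigma>0$. Then
\begin{equation}\label{identities}
\sum_{k\mid N}\Lambda(k)=\log N,\qquad\sum_{k\mid N}J_\sigma(k)=N^\sigma,\qquad\sup_{t\ge0}\sum_{i\in\ZZ}2^it\,e^{-2^it}<\infty.
\end{equation}
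Each $q\in S$ is at most $e^T$, so at most $2T-1$ prime powers divide it.

\subsection{Variance Lemma}

For a block $S$, an integer $k\ge1$ and $0<\sigma\le1/2$, define
$$
\Phi(S,k,\sigma)=\max\{\delta_q^\sigma\one_{A_q}:q\in S,\ k\mid q\},
$$
where an empty maximum is $0$. For any subsets $B_q\subseteq A_q$,
\begin{equation}\label{bonferroni}
\Phi(S,k,\sigma)\ge\sum_{q\in S,\ k\mid q}\delta_q^\sigma\one_{B_q}\Big(1-\sum_{r\in S,\ r<q,\ k\mid r}\one_{B_r}\Big).
\end{equation}
Indeed, at a point $y$, only the least $q$ in the sum with $y\in B_q$ can contribute a positive term. Write $\Var G=\int G^2-(\int G)^2$.

\begin{lemma}\label{variance}
Let $G=\sum_jw_j\Phi(S_j,k_j,\sigma_j)$ be a finite sum with $w_j\ge0$. Suppose that
$$
\sum_{j:\ k_j\mid N}w_jN^{-\sigma_j}\le\Gamma\qquad\text{for all }N\in\NN.
$$
Then $\Var G\le4m\Gamma\int G$. Consequently $\lambda\{G>0\}\gg_\Gamma\min\{1,\int G\}$.
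\end{lemma}

\begin{proof}
We first show that $\Phi=\Phi(S,k,\sigma)$ satisfies
\begin{equation}\label{sobolev}
\sum_{\xi\in\ZZ^m}|\xi|^\sigma|\widehat\Phi(\xi)|^2\le4m\int\Phi.
\end{equation}
The set $V_t=\{\Phi>t\}$ is a finite union of cubes of side greater than $t^{1/\sigma}$. So, if $e_i$ is a coordinate vector and $z>0$, then
$$
\lambda\big(V_t\,\triangle\,(V_t-ze_i)\big)\le2\min\{1,zt^{-1/\sigma}\}\lambda(V_t).
$$
For $a\ge b\ge0$ we have $(a-b)^2\le\int_b^a2t\,dt$. Hence
$$
D_i(z):=\int_{\TT^m}|\Phi(y+ze_i)-\Phi(y)|^2dy\le4\int_0^\infty t\min\{1,zt^{-1/\sigma}\}\lambda(V_t)\,dt.
$$
Since $\sigma\int_0^\infty\min\{1,zt^{-1/\sigma}\}z^{-1-\sigma}dz=((1-\sigma)t)^{-1}\le2/t$, we get
$$
\sigma\int_0^\infty D_i(z)z^{-1-\sigma}dz\le8\int\Phi.
$$
By Parseval's identity, the left side equals $c_\sigma\sum_\xi|\xi_i|^\sigma|\widehat\Phi(\xi)|^2$, where
$$
c_\sigma=\sigma\int_0^\infty4\sin^2(\pi z)\,z^{-1-\sigma}dz\ge2\sigma\sum_{l\ge1}l^{-1-\sigma}\ge2.
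$$
Summing over $i$ gives \eqref{sobolev}.

Now let $\xi\ne0$, and let $N\le|\xi|$ be the greatest common divisor of its coordinates. The function $\Phi_j=\Phi(S_j,k_j,\sigma_j)$ is $k_j^{-1}\ZZ^m$-periodic, so $\widehat{\Phi_j}(\xi)=0$ unless $k_j\mid N$. By the Cauchy--Schwarz inequality,
$$
|\widehat G(\xi)|^2\le\Gamma\sum_jw_j|\xi|^{\sigma_j}|\widehat{\Phi_j}(\xi)|^2.
$$
Sum over $\xi\ne0$ and apply \eqref{sobolev}. The last assertion follows from $(\int G)^2\le\lambda\{G>0\}\int G^2$.
\end{proof}

\subsection{Wide Blocks}

We prove Lemma \ref{union} for a wide block. If $\Delta<1$, then $u,v<Y$. For each $q$ this leaves at most $Y^2$ choices of $r$. By \eqref{overlap}, $\int(\sum_q\one_{A_q})^2\ll M^2+Y^2M$. Hence
$$
\lambda(U)\gg\min\{1,M/Y^2\}\ge\min\{1,M/L\}.
$$
If $M\ge Y^2$ we are done. So assume $M<Y^2$, which implies $\#S\le Y^{m+2}$.

Let $\sigma=1/\log Y$ and $G=\sum_{k\le e^T}J_\sigma(k)\Phi(S,k,\sigma)$. By \eqref{identities}, Lemma \ref{variance} applies with $\Gamma=1$. Taking $B_q=A_q^L$ in \eqref{bonferroni} and summing over $k$ gives
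$$
G\ge\sum_{q\in S}\psi_q^\sigma\one_{A_q^L}\Big(1-\sum_{r\in S,\ r<q}u^{-\sigma}\one_{A_r^L}\Big).
$$
Here $\psi_q^\sigma\ge1/e$. If $r<q$ and $A_q^L$ meets $A_r^L$, then $u>L$, so $u^\sigma>\exp(T^{1/10})\ge2\#S$. Therefore $\int G\ge M_L/(2e)$. Since $G$ vanishes outside $U$, we obtain $\lambda(U)\gg\min\{1,M_L\}$. This completes the proof for wide blocks.

\subsection{GCD Lemma}

The next lemma is a simple relative of the bilinear estimates of Koukoulopoulos and Maynard \cite{KM}, Green and Walker \cite{GW}, and Hauke, Vazquez Saez and Walker \cite{HVW}. The idea of working with one prime at a time, and of exploiting concentration on a single valuation, comes from those papers. We can afford a loss that grows with $T$, and this makes the proof short.

Fix $\alpha=\frac12-\frac\eta{8m}$. Note that $2<1/\alpha<3$.

\begin{lemma}\label{gcd}
Let $f\ge0$ be multiplicative, and put $\beta_p=\sum_{j\ge1}f(p^j)p^{-j\alpha}$. Every block of level $T$ satisfies
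$$
\sum_{q,r\in S}\lambda_q\lambda_r\frac{f(uv)}{(uv\lambda_q\lambda_r)^\alpha}\le\exp\Big(O\Big(\sum_{p\le e^T}\beta_p^{1/\alpha}\Big)\Big)M^{2-2\alpha}.
$$
\end{lemma}

\begin{proof}
Put $c_p(j)=f(p^{|j|})p^{-|j|\alpha}$. We claim that all finitely supported non-negative sequences $(x_i)$ and $(y_j)$ satisfy
\begin{equation}\label{local}
\sum_{i,j}c_p(i-j)(x_iy_j)^{1-\alpha}\le\big(1+O(\beta_p^{1/\alpha})\big)\Big(\sum_ix_i\sum_jy_j\Big)^{1-\alpha}.
\end{equation}
We may assume $\sum x_i=\sum y_j=1$. Let $\max_ix_iy_i=1-t$ be attained at $i_0$. By Cauchy--Schwarz, the terms with $i=j$ contribute at most $(1-t)^{1/2-\alpha}\le1-(\frac12-\alpha)t$. Each sequence has mass at most $t$ away from $i_0$. So for $k\ne0$, H\"older's inequality gives
$$
\sum_i(x_iy_{i-k})^{1-\alpha}\le y_{i_0-k}^{1-\alpha}+\sum_{i\ne i_0}x_i^{1-\alpha}y_{i-k}^\alpha\le2t^{1-\alpha}.
$$
The left side of \eqref{local} is thus at most $1-(\frac12-\alpha)t+4\beta_pt^{1-\alpha}$. Young's inequality now gives \eqref{local}.

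If $q=\prod p^{i_p}$ and $r=\prod p^{j_p}$, then $f(uv)(uv)^{-\alpha}=\prod_pc_p(i_p-j_p)$. Set $\lambda_q=0$ for $q\notin S$, and use \eqref{local} to sum over $(i_p,j_p)$ with the other exponents fixed. The result is a sum of the same form with one prime fewer and the same total mass $M$. Repeat this for every $p\le e^T$.
\end{proof}

\subsection{Incidence Lemma}

An intersection of $A_q$ with $A_r$ forces $\|(u-v)\theta\|<\Delta$; compare \cite{AHR}. We use this to count the parts of $A_q$ that can be met. The coprimality condition in the proof of (b) is the shift reduction of Schmidt \cite{Schmidt} and Chow and Technau \cite{CT}.

\begin{lemma}\label{incidence}
Let $q$ belong to a block $S$ of level $T$.
\begin{enumerate}
\item[(a)] Fix $u\mid q$ and $D>0$. The sets $A_r$ with $r\in S$, $r<q$, $q/\gcd(q,r)=u$ and $\Delta\le D$ cover a subset of $A_q$ of measure at most $(1/u+4D)\lambda_q$.
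\item[(b)] If $S$ is narrow, then $\lambda(A_q^K)\ge\lambda_q/T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal V(H,D)$ be the set of primitive $(h,j)\in\ZZ^2$ with $0<h\le H$ and $|h\theta_1-j|\le D$. Order these vectors by slope. Consecutive ones span, with the origin, non-overlapping triangles of area at least $1/2$. All the triangles lie in a parallelogram of area $2HD$. So $\#\mathcal V(H,D)\le1+4HD$.

Divide $A_q$ into $q$ slabs of equal measure, indexed by $b\bmod q$, according to the condition $|qy_1-b-\theta_1|<\psi_q$. Suppose slab $b$ meets $A_r$ at $y$, where $r<q$. Then $|ry_1-b'-\theta_1|<\psi_r$ for some $b'\in\ZZ$. Since $vq=ur$, eliminating $y_1$ gives $|h\theta_1-j|<\Delta$, where $h=u-v$ and $j=vb-ub'$. Also $\gcd(h,u)=1$ and $u\mid hb+j$. After dividing by $\gcd(h,j)$, which is coprime to $u$, we have
\begin{equation}\label{class}
(h,j)\in\mathcal V(u,\Delta),\qquad\gcd(h,u)=1,\qquad u\mid hb+j.
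\end{equation}
In (a), each $(h,j)\in\mathcal V(u,D)$ accounts for at most one class of $b$ modulo $u$. The bound follows.

In (b), every $r<q$ with $u\le K$ has $\Delta\le2K/Y$. The set $\mathcal V(K,2K/Y)$ has at most one element, since $8K^2<Y$. If it is empty, then $A_q^K=A_q$. If its element is $(h,j)$, then \eqref{class} and $u>1$ show that $A_q^K$ contains every slab with $\gcd(hb+j,q)=1$. Each $p\mid q$ excludes at most one class of $b$ modulo $p$. So the proportion of such slabs is at least $\varphi(q)/q\ge1/T$.
\end{proof}

\subsection{Removal Lemma}

For $q\in S$, let $Z_q$ be the union of the sets $A_q\cap A_r$ over those $r\in S$ with $r<q$, $u>K$ and $\Delta\le1/R$.

\begin{lemma}\label{removal}
If $M\le2T$, then $\sum_{q\in S}\lambda(Z_q)\le M/T^2$.
\end{lemma}

\begin{proof}
Group the pairs according to $D/2<\Delta\le D$, where $D=2^{-i}/R$ and $i\ge0$. Since $\Delta\ge e^{-T}$, there are at most $2T$ groups. It suffices to show that each contributes $O(M/T^4)$. Fix $D$, and define $\kappa$ by $(2T)^\kappa=D^{-1/2}$.

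First consider the pairs with $\omega(u)\le\kappa$. Each $q$ has at most $(2T)^\kappa=D^{-1/2}$ divisors $u$ of this kind. By Lemma \ref{incidence}(a), these pairs contribute to $\lambda(Z_q)$ at most
$$
\lambda_q\Big(4D^{1/2}+\sum_{u\mid q,\ u>K}\frac1u\Big).
$$
This is $O(\lambda_q/T^4)$, because $D\le1/R$ and, since $\omega(q)\le2T$,
$$
\sum_{u\mid q,\ u>K}\frac1u\le K^{-\eta/2}\prod_{p\mid q}(1-p^{\eta/2-1})^{-1}\le\exp\Big(-\frac\eta2T^\eta+O(T^{\eta/2})\Big).
$$

For the pairs with $\omega(u)>\kappa$, let $f(k)=(2T)^{\eta\omega(k)}$, so that $f(uv)\ge D^{-\eta/2}$. Since $m-2m\alpha=\eta/4$, \eqref{overlap} gives
$$
\lambda(A_q\cap A_r)\ll D^{-m}\lambda_q\lambda_r\le D^{\eta/4}\lambda_q\lambda_r\frac{f(uv)}{(uv\lambda_q\lambda_r)^\alpha}.
$$
In Lemma \ref{gcd} we have $\beta_p^{1/\alpha}\ll T^{3\eta}/p$ and $M^{2-2\alpha}\le2TM$. So these pairs contribute
$$
\ll R^{-\eta/4}\exp\big(O(T^{3\eta}\log T)\big)M\ll M/T^4.\qedhere
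$$
\end{proof}

\subsection{Narrow Blocks}

We prove Lemma \ref{union} for a narrow block. Lemma \ref{incidence}(b) gives
\begin{equation}\label{apriori}
M\le TM_K.
\end{equation}
Since $M_L\le M_K$, it follows that $\rho(S)\le2M_K$. Deleting the largest element of $S$ does not change the other sets $A_q^K$, and lowers $M_K$ by at most $1$. So we may assume $M_K\le2$, and we must show that $\lambda(U)\gg M_K$.

Put $B_q=A_q^K\setminus Z_q$. By \eqref{apriori} and Lemma \ref{removal}, $\sum_q\lambda(B_q)\ge M_K/2$. If $r<q$ and $\Delta\le1/R$, then $B_q\cap B_r=\emptyset$. So \eqref{overlap} gives
\begin{equation}\label{Boverlap}
\lambda(B_q\cap B_r)\ll R^m\lambda_q\lambda_r\qquad\text{for all }r<q.
\end{equation}

Call a prime power $d$ \emph{heavy} if $\sum_{q\in S,\ d\mid q}\lambda_q>R^{-2m}$, and \emph{light} otherwise. There are at most $2TMR^{2m}\le R^{3m}$ heavy prime powers. Let $P$ be their least common multiple. A prime power divides $P$ if and only if it is heavy. For $N\in\NN$, put $N^\sharp=N/\gcd(N,P)$. Split $S$ into
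$$
S_1=\{q\in S:q^\sharp\ge\psi_q^{-1/4}\},\qquad S_2=S\setminus S_1.
$$
One of the following two cases occurs.

\medskip
\textbf{Case 1:} $\sum_{q\in S_1}\lambda(B_q)\ge M_K/4$. Define
$$
G=\sum_\sigma\sum_{c\mid P}\ \sum_{d\le e^T,\ d\text{ light}}\sigma J_\sigma(c)\Lambda(d)\,\Phi(S_1,\lcm(c,d),\sigma),
$$
where $\sigma$ runs over the powers of two in $[1/T,1/2]$. For every $N\in\NN$,
\begin{equation}\label{weights}
\sum_{c\mid\gcd(N,P)}\ \sum_{d\mid N,\ d\text{ light}}\sigma J_\sigma(c)\Lambda(d)N^{-\sigma}=\sigma(\log N^\sharp)(N^\sharp)^{-\sigma}.
\end{equation}
By \eqref{identities}, the sum of this over $\sigma$ is bounded. So Lemma \ref{variance} applies with $\Gamma\ll1$.

If $d$ is light, then \eqref{Boverlap} gives $\sum_{r<q,\ d\mid r}\lambda(B_q\cap B_r)\ll\lambda_q/R$. Integrating \eqref{bonferroni} and using \eqref{weights} with $N=q$, we obtain
$$
\int G\ge\sum_{q\in S_1}\gamma_q\big(\lambda(B_q)-O(\lambda_q/R)\big),\qquad\gamma_q=\sum_\sigma\psi_q^\sigma\,\sigma(\log q^\sharp)(q^\sharp)^{-\sigma}\ll1.
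$$
For $q\in S_1$ we have $Y^{1/4}\le q^\sharp\le e^T$. So one of the values of $\sigma$ satisfies $1\le\sigma\log q^\sharp<2$. For this value, $\psi_q^\sigma\ge(q^\sharp)^{-4\sigma}\ge e^{-8}$. Thus $\gamma_q\gg1$. By \eqref{apriori}, $\int G\gg M_K$. Lemma \ref{variance} gives $\lambda(U)\gg M_K$.

\medskip
\textbf{Case 2:} $\sum_{q\in S_2}\lambda(B_q)\ge M_K/4$. Let $F=\sum_{q\in S_2}\one_{B_q}$. By Cauchy--Schwarz, it suffices to prove $\int F^2\ll M_K$. The diagonal terms contribute at most $M_K$, and the other terms with $\Delta\le1/R$ vanish.

Consider the pairs with $\Delta>R$. Let $g_q\ge\one_{B_q}$ be given by Lemma \ref{majorant} with $K$ in place of $L$, so that $W=\exp(CT^{5\eta})$. Suppose $g_q$ and $g_r$ share a frequency $\xi\ne0$. Then $dd'\xi\in\lcm(q,r)\ZZ^m$ for some $d,d'\le W$, and so
$$
\Delta\le W^2|\xi|(\delta_q+\delta_r)\le2W^3<R.
$$
Hence $\int g_qg_r=\int g_q\int g_r$ whenever $\Delta>R$. These pairs contribute at most $(M_K+M/K)^2\ll M_K$.

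It remains to treat the pairs $r<q$ in $S_2$ with $\Delta\le R$. Put $\tau=1/\log R$. Let $f$ be the completely multiplicative function with $f(p)=p^\tau$ for $p\mid P$ and $f(p)=1$ otherwise. We claim that these pairs satisfy
\begin{equation}\label{rankin}
\frac{f(uv)}{(uv\lambda_q\lambda_r)^\alpha}\ge R^{-m}Y^{\tau/2}.
\end{equation}
Let $X=(\psi_q\psi_r)^{-1}>Y^2$. If $uv<X^{1/2}$, then $uv\lambda_q\lambda_r\le4/Y$, and \eqref{rankin} follows from $f\ge1$. Suppose $uv\ge X^{1/2}$. The largest divisor of $uv$ coprime to $P$ divides $q^\sharp r^\sharp$, which is less than $X^{1/4}$. So $f(uv)\ge X^{\tau/4}\ge Y^{\tau/2}$. Also $(uv\lambda_q\lambda_r)^\alpha\le R^m$ by \eqref{overlap}. This proves \eqref{rankin}.

At most $R^{3m}$ primes divide $P$, and $R^\tau=e$. So in Lemma \ref{gcd},
$$
\sum_{p\le e^T}\beta_p^{1/\alpha}\ll\log T+\sum_{l\le R^{3m}}l^{3\tau-1}\ll\log R.
$$
By \eqref{Boverlap}, \eqref{rankin} and Lemma \ref{gcd}, the remaining pairs contribute
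$$
\ll R^{O(1)}Y^{-\tau/2}M=\exp\Big(O(T^{6\eta})-\tfrac12T^{1/15-6\eta}\Big)M.
$$
Since $12\eta<1/15$, this is at most $M/T\le M_K$. The proof of Lemma \ref{union} is complete.

\subsection{From Blocks to Full Measure}

Assume $\Sigma=\infty$. Then $\sum_{\bw,T}\min\{1,\rho(S(\bw,T))\}=\infty$, so Lemma \ref{union} gives
\begin{equation}\label{unions}
\sum_{\bw,T}\lambda\big(U(S(\bw,T))\big)=\infty.
\end{equation}
Let $c=1/(4n+8)$. For each non-empty block $S=S(\bw,T)$, define
$$
G_{\bw,T}=\begin{cases}\one_{U(S)}&\text{if }|\bw|>e^{cT},\\[2pt] T^{-1}\sum_{d\le e^T}\Lambda(d)\Phi(S,d,1/T)&\text{if }|\bw|\le e^{cT}.\end{cases}
$$
This function is bounded and vanishes outside $U(S)$.

Let $Q_0=\{\bq\in Q:\Psi(\bq)<|\bq|^{-n-1}\}$. If $q\in S$ and $q\bw\notin Q_0$, then $|q\bw|^{n+2}>e^{T/2}$, that is, $q|\bw|>e^{2cT}$. If also $|\bw|\le e^{cT}$, then $q>e^{cT}$, and on $A_q$ we have $G_{\bw,T}\ge T^{-1}(\log q)\delta_q^{1/T}\ge c/e$. So in both cases
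$$
\int G_{\bw,T}\ge\frac ce\Big(\lambda(U(S))-\sum_{q\in S,\ q\bw\in Q_0}\lambda_q\Big).
$$
Since $\sum_{\bq\in Q_0}\Psi(\bq)^m<\infty$, \eqref{unions} shows that $\sum_{\bw,T}\int G_{\bw,T}=\infty$.

Fix $\bw$, and let $G_\bw$ be a sum of finitely many of the $G_{\bw,T}$. Non-empty blocks have $|\bw|\le e^T$, and $T$ is a power of two. So only $O(1)$ summands have $|\bw|>e^{cT}$, and each of these has variance at most its integral. Lemma \ref{variance} applies to the sum of the others with $\Gamma\ll1$, because $\sum_TT^{-1}(\log N)N^{-1/T}\ll1$ by \eqref{identities}. Hence $\Var G_\bw\ll\int G_\bw$.

The non-zero frequencies of $x\mapsto G_\bw(x\bw)$ have the form $\xi\bw^\top$. These sets of frequencies are disjoint for $\bw'\ne\pm\bw$. Therefore every finite partial sum $G$ of the series
$$
\sum_{\bw,T}G_{\bw,T}(x\bw)
$$
satisfies $\Var G\ll\int G$ on $\TT^{mn}$. By Chebyshev's inequality, $\lambda\{G\le\frac12\int G\}\ll(\int G)^{-1}$. Since $\int G$ can be arbitrarily large, the series diverges for almost every $x$. For each such $x$ we have $x\bw\in U(S(\bw,T))$ for infinitely many $(\bw,T)$, so $x\in E$. This proves Proposition \ref{divergence}.

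\begin{thebibliography}{99}

\bibitem{AHR} D. Allen, M. Hauke-Treuer and F. A. Ram\'irez, \emph{The inhomogeneous Khintchine theorem in dimension two}, arXiv:2605.19582.

\bibitem{Bazzi} L. M. J. Bazzi, \emph{Polylogarithmic independence can fool DNF formulas}, SIAM J. Comput. 38 (2009), 2220--2272.

\bibitem{CH} T. Cai and K. Hambrook, \emph{On the exact Fourier dimension of sets of well-approximable matrices}, arXiv:2403.19410.

\bibitem{CT} S. Chow and N. Technau, \emph{Littlewood and Duffin--Schaeffer-type problems in Diophantine approximation}, Mem. Amer. Math. Soc. 296 (2024).

\bibitem{DS} R. J. Duffin and A. C. Schaeffer, \emph{Khintchine's problem in metric Diophantine approximation}, Duke Math. J. 8 (1941), 243--255.

\bibitem{EPS} F. Ekstr\"om, T. Persson and J. Schmeling, \emph{On the Fourier dimension and a modification}, J. Fractal Geom. 2 (2015), 309--337.

\bibitem{GW} B. Green and A. Walker, \emph{Extremal problems for GCDs}, Combin. Probab. Comput. 30 (2021), 922--929.

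\bibitem{Hambrook} K. Hambrook, \emph{Explicit Salem sets and applications to metrical Diophantine approximation}, Trans. Amer. Math. Soc. 371 (2019), 4353--4376.

\bibitem{HY} K. Hambrook and H. Yu, \emph{Non-Salem sets in metric Diophantine approximation}, Int. Math. Res. Not. IMRN (2023).

\bibitem{HVW} M. Hauke, S. Vazquez Saez and A. Walker, \emph{Proving the Duffin--Schaeffer conjecture without GCD graphs}, preprint, 2024.

\bibitem{He} Y. He, \emph{Hausdorff measure and Fourier dimensions of limsup sets arising in weighted and multiplicative Diophantine approximation}, arXiv:2504.09411.

\bibitem{HLW} Y. He, B. Li and B. Wang, \emph{Fourier dimension for exactly approximable matrices}, arXiv:2610.23680.

\bibitem{HR} S. M. Hesseling and F. A. Ram\'irez, \emph{Duffin--Schaeffer examples, real residue systems, and Bohr-set primes}, arXiv:2602.23511.

\bibitem{Kaufman} R. Kaufman, \emph{On the theorem of Jarn\'ik and Besicovitch}, Acta Arith. 39 (1981), 265--267.

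\bibitem{KM} D. Koukoulopoulos and J. Maynard, \emph{On the Duffin--Schaeffer conjecture}, Ann. of Math. 192 (2020), 251--307.

\bibitem{OpenAI} OpenAI, \emph{The weak inhomogeneous Duffin--Schaeffer conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem{Ramirez} F. A. Ram\'irez, \emph{Counterexamples, covering systems, and zero-one laws for inhomogeneous approximation}, Int. J. Number Theory 13 (2017), 633--654.

\bibitem{Razborov} A. A. Razborov, \emph{A simple proof of Bazzi's theorem}, ACM Trans. Comput. Theory 1 (2009).

\bibitem{Schmidt} W. M. Schmidt, \emph{Metrical theorems on fractional parts of sequences}, Trans. Amer. Math. Soc. 110 (1964), 493--518.

\bibitem{TZ} B. Tan and Q.-L. Zhou, \emph{Fourier dimension in inhomogeneous Duffin--Schaeffer conjecture}, arXiv:2604.13868.

\bibitem{Vaaler} J. D. Vaaler, \emph{Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. 12 (1985), 183--216.

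\end{thebibliography}

\end{document}
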